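\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\lot}{\otimes^{\mathbf L}}
\newcommand{\Tate}{\widehat{\operatorname{Tor}}{}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
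\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\V}{V}

\begin{document}

\title[Tate homology, local cohomology, and the failure of rigidity]{Tate homology and local cohomology of tensor products: the exact sequence and the failure of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgharzadeh, Celikbas and Sadeghi identified the low-degree local cohomology of a tensor product with Tate homology, under three hypotheses. We extend their comparison to a long exact sequence which needs none of these hypotheses, and we show that their depth condition is necessary as well as sufficient. We then prove that, over complete intersection domains, the modules in the comparison can have arbitrary lengths. In every positive dimension we obtain an isolated complete intersection singularity which is a domain, and two maximal Cohen-Macaulay modules that are not Tor-independent although their tensor product is maximal Cohen-Macaulay. This answers negatively the question whether the second rigidity theorem of Huneke and Wiegand extends to arbitrary codimension. We also find a one-dimensional complete intersection domain with two modules that have torsion and whose tensor product is torsion-free.
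\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All rings in this paper are commutative and Noetherian, and modules are finitely generated unless we say otherwise. We write $\fm$ for the maximal ideal of a local ring $R$, and $\NF(M)$ for the non-free locus of a module $M$.

Our starting point is the main theorem of Asgharzadeh, Celikbas and Sadeghi \cite[Theorem 3.1]{ACS}. Let $Z\subseteq\Spec(R)$ be specialization-closed, let $n\geq0$, and suppose that:
\begin{enumerate}[\rm({A}1)]
\item $\Gdim_R(M)<\infty$;
\item $\depth M_\fp+\depth N_\fp-\depth R_\fp\geq n$ for all $\fp\in Z$;
\item $\Tor^R_i(M,N)$ for $i\geq1$, and $\Tate^R_j(M,N)$ for $j\in\ZZ$, are supported in $Z$.
\end{enumerate}
They prove that $\Tate^R_{-i}(M,N)$ is isomorphic to $\hh^i_Z(M\otimes_RN)$ for $0\leq i<n$, and embeds in it for $i=n$.

Two problems remain. The first is to describe the comparison in all degrees and without hypotheses. The second is to decide which modules can occur in it, and in particular whether their vanishing forces the vanishing of $\Tor$.

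Theorem~\ref{main} solves the first problem. It gives a long exact sequence for arbitrary $M$, $N$ and $Z$, and shows that (A2) is the exact range of the comparison. Here is a special case.

\begin{thm}\label{intro1} Let $R$ be local, and let $M$ and $N$ be nonzero modules with $\NF(M)\cap\NF(N)\subseteq\{\fm\}$. Set $g=\Gdim_R(M)$ and $t=\depth N$, and assume $b=t-g\geq0$. Then $\hh^i_\fm(M\otimes_RN)\cong\Tate^R_{-i}(M,N)$ for $0\leq i<b$, and there is an exact sequence
\begin{multline*}
0\to\Tate^R_{-b}(M,N)\to\hh^b_\fm(M\otimes_RN)\to\Hom_R\big(\Ext^g_R(M,R),\hh^t_\fm(N)\big)\\
\to\Tate^R_{-b-1}(M,N)\to\hh^{b+1}_\fm(M\otimes_RN)
\end{multline*}
whose $\Hom$ term is nonzero.
\end{thm}

Most of our work concerns the second problem. The next result, a consequence of Theorem~\ref{realize}, shows that there is no numerical restriction, even over very good rings.

\begin{thm}\label{intro2} Let $d\geq1$ and $h_0,\dots,h_{d-1}\geq0$ be integers. There are a $d$-dimensional local complete intersection domain $(R,\fm,K)$ with an isolated singularity, and maximal Cohen-Macaulay modules $M$ and $N$, such that
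\[
\hh^i_\fm(M\otimes_RN)\cong K^{h_i}\ \text{ for } 0\leq i<d,\qquad \Tor_i^R(M,N)\neq0\ \text{ for all } i\gg0.
\]
\end{thm}

The case $h_0=\dots=h_{d-1}=0$ concerns the following problem, which is recorded as open in \cite[Question 4.4]{ACS}; see also \cite[Question 1.5]{CP}.

\begin{ques}\label{Q} Suppose $R$ is a local complete intersection of codimension $c$, one of the modules $M$, $N$ has rank, and $M\otimes_RN$ satisfies Serre's condition $(S_{c+1})$. Is $\Tor_i^R(M,N)=0$ for all $i\geq1$? Is this true when $R$ is a domain?
\end{ques}

The answer is yes for $c=0$, by Auslander \cite{Au} and Lichtenbaum \cite{Li}. For $c=1$ it is the second rigidity theorem of Huneke and Wiegand \cite[2.7]{HW}. In higher codimension there are positive results under additional hypotheses, due to Huneke, Jorgensen and Wiegand \cite{HJW}, Dao \cite{Da}, and Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW}; see also \cite[Corollary 4.12]{ACS}. We show that both parts of the question have negative answers.

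\begin{thm}\label{intro3} Let $k$ be a field, $d\geq1$ and $c\geq2d+2$. There are a local complete intersection $R$ of dimension $d$ and codimension $c$, with residue field $K$ purely transcendental over $k$, and $R$-modules $M$ and $N$ such that:
\begin{enumerate}[\rm(i)]
\item $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay, and $N$ has rank;
\item $\Tor^R_{2j+1}(M,N)\cong K^{\binom{j+d-1}{d-1}}$ and $\Tor^R_{2j+2}(M,N)=0$ for all $j\geq0$.
\end{enumerate}
If $c\geq4d+2$, then $R$ can be taken to be a domain with an isolated singularity.
\end{thm}

Thus Question~\ref{Q} fails for every $c\geq4$, and it fails for one-dimensional domains for every $c\geq6$. The examples have the least possible complexity; see Remark~\ref{sharp}. We do not settle the cases $c=2,3$, nor the cases $2\leq c\leq5$ for domains.

The connecting map in Theorem~\ref{intro1} can be injective, even over a complete intersection domain. This leads to our last result.

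\begin{thm}\label{intro4} There are a one-dimensional local complete intersection domain $R$, and $R$-modules $M$ and $N$ which both have nonzero torsion, such that $M\otimes_RN$ is nonzero and torsion-free.
\end{thm}

This answers a question of Celikbas and Wiegand \cite[Question 2.10]{CW} for one-dimensional domains. It also answers the question studied by Celikbas and Sadeghi \cite{CS}: a maximal Cohen-Macaulay tensor product over a complete intersection domain need not have a maximal Cohen-Macaulay factor. Constapel \cite{Co} found such an example over a Gorenstein domain that is not a complete intersection. The conjecture of Huneke and Wiegand on $M\otimes_RM^*$ was recently disproved for Gorenstein domains \cite{CGI,Ph}. Our results do not decide it for complete intersections.

We indicate where the ideas come from. The exact triangle behind Theorem~\ref{main} adapts the construction of complete resolutions as mapping cones \cite{Bu}; compare \cite{AM,CCLP}. Christensen and Jorgensen \cite{CJ} treated the depth formula when Tate homology vanishes, and the depth statement in \cite[Section 2]{CLMS} is a special case of \cite[Theorem 3.1]{ACS}. Our examples begin with a variant of the non-rigid pairs of Avramov and Jorgensen \cite[4.1]{Jo}. We use the extension theorem of Thomason and Trobaugh \cite{TT} to replace one member of the pair by a complex of finite length, and then pass to a generic quotient of high degree. Roberts and Srinivas \cite{RS} used the same localization theory to explain the example of Dutta, Hochster and McLaughlin \cite{DHM}. That example also underlies Ma's recent counterexamples to conjectures of Peskine and Szpiro \cite{Ma}.

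Section~\ref{secmain} contains the main theorem, and Section~\ref{secdepth} its consequences for depth. The examples are built in Section~\ref{secex}. The lemmas used in Sections~\ref{secmain} and~\ref{secex} are proved in Section~\ref{secaux}.

\section{Preliminaries: Notation and background}

\begin{chunk}\textbf{Conventions}. Complexes are indexed by $X_i=X^{-i}$, and $\hh_i(X[s])=\hh_{i-s}(X)$. We write $\Db(R)$ for the derived category of complexes with finitely generated total homology, and $(-)^*=\Hom_R(-,R)$. The depth of a complex $X$ over a local ring with residue field $k$ is $\inf\{i:\Ext^i_R(k,X)\neq0\}$. We set $\inf\varnothing=\infty$ and $\sup\varnothing=-\infty$. Syzygies and the Auslander transpose are denoted by $\Omega$ and $\Tr$; see \cite{AB}.
\end{chunk}

\begin{chunk}\label{lc}\textbf{Local cohomology}. Let $Z\subseteq\Spec(R)$ be specialization-closed, and let $\Gamma_Z$ be the functor of elements supported in $Z$. For a complex $X$ with K-injective resolution $I$, set $\hh^i_Z(X)=\hh^i(\Gamma_ZI)$. Exact triangles induce long exact sequences. If every $\hh^i(X)$ is supported in $Z$, then the natural maps $\hh^i_Z(X)\to\hh^i(X)$ are bijective; see \cite[Section 9]{BIK}. For a module $X$ we put $\grade(Z,X)=\inf\{i:\hh^i_Z(X)\neq0\}$.
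\end{chunk}

\begin{chunk}\label{tate}\textbf{Tate homology}. A complex $T$ of finitely generated projective modules is \emph{totally acyclic} if $T$ and $T^*$ are exact. A \emph{complete resolution} of $M$ is a chain map $T\to P$, bijective in large degrees, from such a complex to a projective resolution of $M$. For a bounded complex $X$, set $\Tate^R_i(M,X)=\hh_i(T\otimes_RX)$. This functor respects quasi-isomorphisms and exact triangles, and it vanishes on perfect complexes. So it is defined on the singularity category $\Dsg(R)$, the quotient of $\Db(R)$ by the perfect complexes.

Let $R$ be Gorenstein and local. By Buchweitz \cite{Bu}, every object of $\Dsg(R)$ is isomorphic to a maximal Cohen-Macaulay module $N$. Moreover, $\Ext^1_R(N,X)\cong\Hom_{\Dsg(R)}(N,X[1])$ for every module $X$.
\end{chunk}

\begin{chunk}\label{level}\textbf{Tate homology of level $g$}. Let $M$ be any module, $g\geq0$ an integer, and $P$ a resolution of $M$ by finitely generated projectives. Let $D=\tau^{\leq g}P^*$ be the soft truncation. Its cohomology is $\Ext^j_R(M,R)$ for $j\leq g$, and zero for $j>g$. Choose a resolution $Q\to D$ by finitely generated projectives with $Q^j=0$ for $j>g$. The dual of $Q\to P^*$ is a map $P\to Q^*$. For a module $N$, not necessarily finitely generated, set
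\[
T=\cone(P\to Q^*)[-1]\qquad\text{and}\qquad\Tate^{(g)}_i(M,N)=\hh_i(T\otimes_RN).
\]

The projection $T\to P$ is bijective in degrees $\geq g$. The dual $T^*$ is the cone of $Q\to P^*$, so it is exact in cohomological degrees $\leq g$. Hence $\cdots\to T_g^*\to T_{g+1}^*$ is a projective resolution of $\Tr\Omega^gM$, and
\begin{equation}\label{explicit}
\Tate^{(g)}_i(M,N)\cong\begin{cases}\Tor_i^R(M,N)& i>g,\\ \Ext_R^{g+1-i}(\Tr\Omega^gM,N)& i\leq g.\end{cases}
\end{equation}
In particular, these modules do not depend on the choices. For $g=0$ they are the modules that appear in \cite[Proposition 3.5]{ACS}.

Suppose $\Gdim_R(M)\leq g$. Then $\Ext^j_R(M,R)=0$ for $j>g$, so $T^*$ is exact. Also $\Tr\Omega^gM$ is totally reflexive, so $T$ is exact by \eqref{explicit} with $N=R$. Thus $T\to P$ is a complete resolution, and $\Tate^{(g)}$ is ordinary Tate homology.

Since $Q^*\otimes_RX\cong\Hom_R(Q,X)$, every bounded complex $X$ gives an exact triangle
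\begin{equation}\label{triangle}
T\otimes_RX\longrightarrow M\lot_RX\longrightarrow\RHom_R(D,X)\longrightarrow(T\otimes_RX)[1].
\end{equation}
\end{chunk}

\section{Main theorem: An exact sequence in all degrees}\label{secmain}

We keep the notation of \ref{level}. For $\fp\in\Spec(R)$, put
\[
b_\fp=\depth N_\fp-\sup\{j\leq g:\Ext^j_R(M,R)_\fp\neq0\}.
\]
If $\Gdim_R(M)\leq g$, the supremum is $\Gdim_{R_\fp}(M_\fp)$. The Auslander-Bridger formula then gives
\begin{equation}\label{bp}
b_\fp=\depth M_\fp+\depth N_\fp-\depth R_\fp.
\end{equation}

\begin{thm}\label{main} Let $M$ and $N$ be $R$-modules, with $N$ not necessarily finitely generated. Let $g\geq0$, and let $Z\subseteq\Spec(R)$ be specialization-closed. Set $U=\RHom_R(D,N)$ and $b=\inf\{b_\fp:\fp\in Z\}$.
\begin{enumerate}[\rm(i)]
\item There is a long exact sequence
\[
\cdots\to\hh^i_Z(T\otimes_RN)\xrightarrow{\gamma^i}\hh^i_Z(M\lot_RN)\to\hh^i_Z(U)\xrightarrow{\delta^i}\hh^{i+1}_Z(T\otimes_RN)\to\cdots.
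\]
\item $\hh^i_Z(U)=0$ for $i<b$. If $b<\infty$, then $\Ass_R\hh^b_Z(U)=\{\fp\in Z:b_\fp=b\}$, and so $\hh^b_Z(U)\neq0$.
\item Let $n\in\ZZ$. The map $\gamma^i$ is bijective for all $i<n$ and injective for $i=n$ if and only if $n\leq b$.
\item Assume that $\Tor_i^R(M,N)$ for $i\geq1$, and $\Tate^{(g)}_j(M,N)$ for $j\in\ZZ$, are supported in $Z$. Then for every $i\geq0$ the sequence in (i) reads
\[
\hh^{i-1}_Z(U)\to\Tate^{(g)}_{-i}(M,N)\xrightarrow{\gamma^i}\hh^i_Z(M\otimes_RN)\to\hh^i_Z(U)\xrightarrow{\delta^i}\Tate^{(g)}_{-i-1}(M,N).
\]
\end{enumerate}
\end{thm}

Under (A1) and (A3), take $g=\Gdim_R(M)$. By \eqref{bp}, condition (A2) says $n\leq b$. Hence \cite[Theorem 3.1]{ACS} is the ``if'' direction of (iii), read through (iv). The hypothesis of (iv) holds for all $g$ whenever $\NF(M)\subseteq Z$, by \eqref{explicit}, even if $M$ has infinite Gorenstein dimension. If $\Gdim_R(M)\leq g$, it holds whenever $\NF(M)\cap\NF(N)\subseteq Z$.

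The proof uses two lemmas, which are variants of standard facts on the depth of complexes; compare \cite{FI} and \cite[Lemma 3.4]{ACS}.

\begin{lem}\label{ass} Let $X$ be a complex with $\hh^i(X)=0$ for $i\ll0$, and set $e=\inf\{\depth X_\fp:\fp\in Z\}$. Then $\hh^i_Z(X)=0$ for $i<e$. If $e<\infty$, then $\Ass_R\hh^e_Z(X)=\{\fp\in Z:\depth X_\fp=e\}$.
\end{lem}

\begin{lem}\label{hom} Let $R$ be local, let $E\in\Db(R)$, and let $N$ be a module, not necessarily finitely generated. Set $h=\sup\{j:\hh^j(E)\neq0\}$ and $t=\depth N$. Then $\depth\RHom_R(E,N)=t-h$. If this number is finite, then
\[
\hh_\fm^{t-h}\big(\RHom_R(E,N)\big)\cong\Hom_R\big(\hh^h(E),\hh^t_\fm(N)\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}] Part (i) is the long exact sequence of \eqref{triangle} with $X=N$.

The complex $U=\Hom_R(Q,N)$ lies in degrees $\geq-g$. Its formation commutes with localization, because the terms of $Q$ are finitely generated. Lemma~\ref{hom} gives $\depth U_\fp=b_\fp$, so (ii) follows from Lemma~\ref{ass}.

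By (i), $\hh^i_Z(U)=0$ exactly when $\gamma^i$ is surjective and $\gamma^{i+1}$ is injective. So the condition on the maps in (iii) says that $\hh^i_Z(U)=0$ for all $i<n$. By (ii), this means $n\leq b$.

For (iv), \ref{lc} gives $\hh^i_Z(T\otimes_RN)\cong\Tate^{(g)}_{-i}(M,N)$. Consider the exact triangle $X\to M\lot_RN\to M\otimes_RN\to X[1]$. The cohomology of $X$ lies in negative degrees and is supported in $Z$. Hence $\hh^i_Z(X)=\hh^i(X)=0$ for $i\geq0$, and so $\hh^i_Z(M\lot_RN)\cong\hh^i_Z(M\otimes_RN)$ for $i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}] Apply Theorem~\ref{main} with $Z=\{\fm\}$, and identify $\hh^b_\fm(U)$ by Lemma~\ref{hom}.
\end{proof}

\section{Consequences for the depth of tensor products}\label{secdepth}

The depth of a tensor product is computed in \cite[Proposition 4.19]{ACS} for maximal Cohen-Macaulay modules over Gorenstein rings, and over complete intersections under a bound on the complexity. The exact sequence gives a formula over any ring.

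\begin{cor}\label{depth} In the situation of Theorem~\ref{main}(iv), assume $0\leq b<\infty$, and set $\sigma=\inf\{i\geq0:\Tate^{(g)}_{-i}(M,N)\neq0\}$. Then
\[
\grade(Z,M\otimes_RN)=\min\{\sigma,b\},
\]
unless $\sigma=b+1$ and $\delta^b$ is injective. In that exceptional case the grade is larger than $b$.
\end{cor}

\begin{proof} The map $\gamma^i$ is bijective for $i<b$ and injective for $i=b$. This settles the case $\sigma\leq b$. If $\sigma>b$, then $\hh^i_Z(M\otimes_RN)=0$ for $i<b$, and $\hh^b_Z(M\otimes_RN)\cong\ker\delta^b$. The source of $\delta^b$ is nonzero, and its target is zero when $\sigma>b+1$.
\end{proof}

The exceptional case occurs over a complete intersection domain; see Proposition~\ref{onesided}. The next corollary supplies the cokernel of the embedding in \cite[Theorem 1.1]{ACS}. We write $(-)^\vee$ for the Matlis dual.

\begin{cor}\label{mcm} Let $R$ be a Gorenstein local ring of dimension $d$. Let $M$ and $N$ be nonzero maximal Cohen-Macaulay modules with $\NF(M)\cap\NF(N)\subseteq\{\fm\}$. Then $\hh^i_\fm(M\otimes_RN)\cong\Tate^R_{-i}(M,N)$ for $0\leq i<d$, and there is an exact sequence
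\[
0\to\Tate^R_{-d}(M,N)\to\hh^d_\fm(M\otimes_RN)\to(M^*\otimes_RN^*)^\vee\to\Tate^R_{-d-1}(M,N)\to0.
\]
\end{cor}

\begin{proof} Use Theorem~\ref{intro1} with $g=0$ and $b=d$. Local duality gives $\hh^d_\fm(N)\cong(N^*)^\vee$, and $\Hom_R(M^*,(N^*)^\vee)\cong(M^*\otimes_RN^*)^\vee$. Finally, $\hh^{d+1}_\fm(M\otimes_RN)=0$.
\end{proof}

\section{The failure of rigidity over complete intersections}\label{secex}

This section has three parts. The first transfers Tate homology from an explicit ring to its quotients. The second proves Theorems~\ref{intro2} and~\ref{intro3}, and the third proves Theorem~\ref{intro4}.

\subsection*{The construction}

\begin{chunk}\label{setup}\textbf{The model ring}. Fix a field $k$ and integers $r\geq2$, $a\geq r$ and $m\geq a+r-1$. Set
\[
B=\frac{k[u_1,\dots,u_a,v_1,\dots,v_m]}{(f_1,\dots,f_r)},\qquad f_i=\sum_{j=1}^au_jv_{i+j-1}.
\]
Let $\fn$ be the irrelevant ideal of $B$, and put
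\[
S=B_\fn,\qquad A=S/(u),\qquad L=S/(v).
\]
Thus $A$ and $L$ are the local rings of $k[v]$ and $k[u]$ at the origin. For a field $K\supseteq k$, write $B_K=B\otimes_kK$.
\end{chunk}

\begin{lem}\label{geom} The ring $B$ is a complete intersection of dimension $a+m-r$, and it is regular outside $\V(u)$. If $a>r$, it is a domain.
\end{lem}

By a theorem of Tate \cite[Theorem 4]{Ta}, the minimal free resolution of $A$ over $S$ is
\begin{equation}\label{G}
G=S\langle\xi_1,\dots,\xi_a;y_1,\dots,y_r\rangle,\qquad\partial\xi_j=u_j,\qquad\partial y_i=\sum_{j=1}^av_{i+j-1}\xi_j.
\end{equation}
Here the $\xi_j$ are exterior variables of degree $1$, and the $y_i$ are divided power variables of degree $2$. From now on, $T\to G$ is the complete resolution of $A$ given by \ref{level} with $g=\Gdim_S(A)=a-r$.

We need three kinds of complexes over $S$. The first is $L$ itself. The second is
\[
L'=S\lot_{S'}L,\qquad\text{where } S'=k[u,v]_{(u,v)}/(f_1,\dots,f_{r-1}).
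\]
The third is the soft truncation $C_p=\tau_{\leq p}\Kos(v;S)$ of the Koszul complex on $v_1,\dots,v_m$, for $0\leq p<r$.

\begin{lem}\label{compute} The homology modules of $L'$ and $C_p$ are free over $L$. The only nonzero ones for $L'$ are $\hh_0(L')\cong\hh_1(L')\cong L$. Moreover:
\begin{enumerate}[\rm(i)]
\item $\Tate^S_i(A,L)\cong k\langle y_1,\dots,y_r\rangle_i$ for $i\geq-r$;
\item $\Tate^S_i(A,L')\cong k\langle y_1,\dots,y_{r-1}\rangle_i$ for $i\geq1-r$;
\item for $p-r\leq i\leq p+1$, the module $\Tate^S_i(A,C_p)$ is $k$ if $i=0$, and zero otherwise.
\end{enumerate}
In (i) and (ii), the right side is zero when $i$ is odd or negative.
\end{lem}

We recall two published results.

\begin{chunk}\label{TT}\textbf{Extending perfect complexes}. Let $W$ be the punctured spectrum of $S$, and let $X\in\Db(S)$. Suppose that $X|_W$ is perfect and that its class in $K_0(W)$ is zero. Then there are a perfect complex $F$ over $S$ and a morphism $F\to X$ which is an isomorphism over $W$.

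Indeed, $X|_W$ extends to a perfect complex over $S$ by Thomason and Trobaugh \cite[5.2.2(a)]{TT}. After the extension is replaced by another one, the isomorphism over $W$ extends to a morphism into $X$; see \cite[Theorem 2.1]{Ne}.
\end{chunk}

\begin{chunk}\label{fl}\textbf{Complexes with finite length homology}. The bounded derived category of the category of finite length $S$-modules is equivalent, through the natural functor, to the full subcategory of $\Db(S)$ of complexes with finite length homology; see, for example, \cite[Lemma 2.1]{Or}.
\end{chunk}

Call $X\in\Db(S)$ \emph{balanced} if every $\hh_j(X)$ is a free $L$-module and $\sum_j(-1)^j\rank_L\hh_j(X)=0$. The next proposition is the key step. The morphism $\phi$ is needed only for Theorem~\ref{intro4}; elsewhere we take $\phi=0$.

\begin{prop}\label{transfer} Let $X$ be balanced, and let $\phi\colon X\to k[1]$ be a morphism in $\Db(S)$. There is an integer $n\geq2$ with the following property. Let $K\supseteq k$ be a field, and let $t_1,\dots,t_s$ be a $B_K$-regular sequence of forms of degree at least $n$. Let $R$ be the localization of $B_K/(t)$ at the irrelevant ideal, and set $T_R=T\otimes_SR$. Then:
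\begin{enumerate}[\rm(i)]
\item $R$ is a complete intersection of codimension $r+s$, and $T_R$ is totally acyclic.
\item There is a maximal Cohen-Macaulay $R$-module $N$, locally free of constant rank on the punctured spectrum, such that
\[
\hh_i(T_R\otimes_RN)\cong\Tate^S_i(A,X)\otimes_kK\qquad\text{for all } i\in\ZZ.
\]
\item There is an exact sequence $0\to K\to\widetilde N\to N\to0$ whose connecting maps $\hh_i(T_R\otimes_RN)\to\hh_{i-1}(T_R\otimes_RK)$ correspond, up to sign, to $\Tate^S_i(A,\phi)\otimes_kK$.
\end{enumerate}
\end{prop}

\begin{proof} The support of $L$ meets $\V(u)$ only at the closed point. By Lemma~\ref{geom}, $L|_W$ is therefore perfect. The truncation triangles of $X$ show that $X|_W$ is perfect, with class
\[
\sum_j(-1)^j\rank_L\hh_j(X)\cdot[L|_W]=0\qquad\text{in } K_0(W).
\]

Complete $\phi$ to an exact triangle $X'\to X\to k[1]\to X'[1]$. Then $X'|_W\cong X|_W$. By \ref{TT}, there are a perfect complex $F$ and a morphism $F\to X'$ which is an isomorphism over $W$. Let $Y$ be the cone of the composite $F\to X$. Its homology has finite length. Since $F$ is perfect, $X\to Y$ induces an isomorphism on $\Tate^S_*(A,-)$. Since $\phi$ vanishes on $F$, it factors through a morphism $\psi\colon Y\to k[1]$.

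By \ref{fl}, we may assume that $Y$ is a bounded complex of finite length modules, and that $\psi$ is a fraction of chain maps between such complexes. Choose $n\geq2$ such that $\fn^n$ annihilates all terms of these complexes.

Now let $K$, $t$ and $R$ be as in the statement. The ring $R$ is defined by a regular sequence of $r+s$ forms of degree at least two, which gives its codimension. It has finite flat dimension over $S$. Hence $T\otimes_SR$ and $T^*\otimes_SR$ are exact, and (i) follows.

By the choice of $n$, the complex $Y_K=Y\otimes_kK$ consists of finite length $R$-modules, and $\psi$ gives a morphism $\psi_K\colon Y_K\to K[1]$ in $\Db(R)$. We have
\begin{equation}\label{bc}
T_R\otimes_RY_K\cong(T\otimes_SY)\otimes_kK,
\end{equation}
compatibly with $\psi$.

Let $F'$ be a resolution of $Y_K$ by finitely generated free $R$-modules. For $e\gg0$, the module $N'=\coker(F'_{e+1}\to F'_e)$ is maximal Cohen-Macaulay, and $Y_K\cong N'[e]$ in $\Dsg(R)$. At each non-maximal prime, $F'$ is split exact. So $N'$ is locally free of constant rank on the punctured spectrum. Let $N$ be the $e$-th cosyzygy of $N'$ in a complete resolution. It is maximal Cohen-Macaulay, it is again locally free of constant rank on the punctured spectrum, and $N\cong Y_K$ in $\Dsg(R)$. Thus (ii) follows from \eqref{bc}.

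Finally, $\psi_K$ defines a morphism $N\to K[1]$ in $\Dsg(R)$. By \ref{tate}, it is the class of an extension $0\to K\to\widetilde N\to N\to0$. This proves (iii).
\end{proof}

To make $R$ a domain, we use the generic form of Bertini's theorem.

\begin{lem}\label{generic} Let $C$ be a standard graded complete intersection domain over a field $k$. Let $s<\dim C$ and $n\geq1$. Let $t_1,\dots,t_s$ be forms of degree $n$ whose coefficients are independent indeterminates, and let $K$ be the field they generate over $k$. Then $t$ is $C_K$-regular and $C_K/(t)$ is a domain.

If $\fa$ is a homogeneous ideal with $\dim C/\fa\leq s$, then $C_K/(\fa,t)$ is Artinian. If, in addition, $C$ is regular outside $\V(\fa)$, then $C_K/(t)$ is regular outside its irrelevant ideal.
\end{lem}

\begin{chunk}\label{domain} Let $d\geq1$, and take $a=r+d$ in \ref{setup}. Then $B$ is a domain of dimension $m+d$. It is regular outside $\V(u)$, which has dimension $m$. In Proposition~\ref{transfer}, let $t$ consist of $m$ generic forms of degree $n$. By Lemma~\ref{generic}, $R$ is a $d$-dimensional domain of codimension $r+m$ with an isolated singularity.
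\end{chunk}

\subsection*{Prescribed Tate homology and Question~\ref{Q}} In this subsection, $R$ and $N$ come from Proposition~\ref{transfer}, and
\[
M=\coker(T_1\to T_0)\otimes_SR.
\]
This module is maximal Cohen-Macaulay with complete resolution $T_R$. Hence
\begin{equation}\label{key}
\Tate^R_i(M,N)\cong\Tate^S_i(A,X)\otimes_kK\qquad\text{for all } i\in\ZZ,
\end{equation}
and the left side is $\Tor^R_i(M,N)$ for $i\geq1$.

\begin{thm}\label{realize} Let $k$ be a field, let $d,w\geq0$, and let $\ell_{-w},\dots,\ell_w$ be nonnegative integers. There are a $d$-dimensional local complete intersection $R$, with residue field $K$ purely transcendental over $k$, and maximal Cohen-Macaulay $R$-modules $M$ and $N$, such that
\[
\Tate^R_i(M,N)\cong K^{\ell_i}\ \text{ for } |i|\leq w,\qquad\Tor^R_i(M,N)\neq0\ \text{ for } i>w.
\]
If $d\geq1$, then $R$ can be taken to be a domain with an isolated singularity.
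\end{thm}

\begin{proof} Take $r=4w+2$, $a=r+d$ and $m=a+r-1$. Set
\[
X=\bigoplus_{j=-w}^{w}C_{2w}[j]^{\oplus\ell_j}\ \oplus\ L[w+1]^{\oplus e}\ \oplus\ L[w+2]^{\oplus e'}.
\]
The last two shifts have opposite parity, so we can choose $e,e'\geq1$ such that $X$ is balanced.

Let $|i|\leq w$. By Lemma~\ref{compute}(iii), $\Tate^S_i(A,C_{2w}[j])$ is $k$ for $j=i$, and zero for the other $j$ with $|j|\leq w$. The integers $i-w-1$ and $i-w-2$ lie in $[-r,-1]$, so the last two summands contribute nothing, by Lemma~\ref{compute}(i). Thus $\Tate^S_i(A,X)\cong k^{\ell_i}$.

If $i>w$, then one of $i-w-1$ and $i-w-2$ is even and nonnegative. Hence $\Tate^S_i(A,X)\neq0$.

For $d\geq1$, choose $t$ as in \ref{domain}. For $d=0$, let $K=k$, and let $t$ be a homogeneous system of parameters of large degree. Now apply \eqref{key}.
\end{proof}

In particular, Tor-rigidity can fail over Artinian complete intersections, with arbitrarily many consecutive vanishing Tor modules.

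\begin{proof}[Proof of Theorem~\ref{intro2}] Use Theorem~\ref{realize} with $w=d$ and $\ell_{-i}=h_i$ for $0\leq i<d$. Then apply Corollary~\ref{mcm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro3}] Take $r=d+1$ and $X=L'[1]$, which is balanced.

If $c\geq4d+2$, take $a=2d+1$ and $m=c-d-1$, and choose $t$ as in \ref{domain}. Otherwise take $a=d+1$, $m=c-1$ and $K=k$, and let $t$ be any regular sequence of $m-d$ forms of large degree. In both cases $m\geq a+r-1$, and $R$ has dimension $d$ and codimension $c$. The module $N$ has rank by Proposition~\ref{transfer}(ii).

By \eqref{key} and Lemma~\ref{compute}(ii),
\[
\Tate^R_i(M,N)\cong K\langle y_1,\dots,y_d\rangle_{i-1}\qquad\text{for all } i\geq1-d.
\]
For $i\geq1$, this is assertion (ii). For $1-d\leq i\leq0$, it says that $\Tate^R_i(M,N)=0$. Since $N$ is locally free on the punctured spectrum, Corollary~\ref{mcm} shows that $M\otimes_RN$ is maximal Cohen-Macaulay.
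\end{proof}

\begin{rmk}\label{sharp} The pair in Theorem~\ref{intro3} has complexity $\cx_R(M,N)=d$ in the sense of \cite{AvBu}. Indeed, local duality gives $\Ext^{i+d}_R(M,N^*)\cong\Tor_i^R(M,N)^\vee$ for $i\geq1$, so $\cx_R(M,N^*)=d$. The modules $N$ and $N^*$ have the same support variety \cite{AvBu}.

On the other hand, suppose that $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay over a $d$-dimensional isolated complete intersection singularity, and that $\cx_R(M,N)<d$. Then $M$ and $N$ are Tor-independent, by \cite[Corollary 4.12]{ACS}. So that bound on the complexity is optimal in every dimension $d\geq1$, even for domains.
\end{rmk}

\begin{rmk} The rings above may be replaced by their completions. The completion of $R$ is a domain whenever the associated graded ring $B_K/(t)$ is one, and an isolated singularity stays isolated because $R$ is excellent. For $k=\mathbb{Q}$, we can also embed $K$ in $\mathbb{C}$ and extend scalars. If $d\geq2$, the resulting isolated singularity over $\mathbb{C}$ is normal, and hence still a domain.
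\end{rmk}

\subsection*{Torsion in the factors} We first arrange for one factor to have torsion.

\begin{prop}\label{onesided} Let $k$ be a field. There is a one-dimensional standard graded complete intersection domain, over an extension $K$ of $k$, whose localization $R$ at the irrelevant ideal has the following property. There are nonzero torsion-free $R$-modules $J$ and $N$, and an exact sequence $0\to K\to\widetilde N\to N\to0$, such that $J\otimes_R\widetilde N$ is torsion-free.
\end{prop}

\begin{proof} Take $r=2$, $a=3$ and $m=4$. Then $g=1$, so $T\to G$ is bijective in degrees $\geq1$. The vector space $\Tor_1^S(A,k)=G_1\otimes_Sk$ has basis $\xi_1,\xi_2,\xi_3$.

The elements $v_1,\dots,v_4$ minimally generate $(v)$. For $l=1,2,3$, let $\theta_l\in\Ext^1_S(L,k)$ be the class of the map $(v)\to k$ that sends $v_l$ to $1$ and the other $v_j$ to $0$. By \eqref{G}, $y_1$ is a cycle in $G\otimes_SL$, and $\partial y_1=v_1\xi_1+v_2\xi_2+v_3\xi_3$ in $G$. Hence the map $\Tor^S_2(A,L)\to\Tor^S_1(A,k)$ induced by $\theta_l$ sends $y_1$ to $\pm\xi_l$.

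The complex $X=L^{\oplus3}\oplus L[3]^{\oplus3}$ is balanced. Let $\phi\colon X\to k[1]$ be $(\theta_1,\theta_2,\theta_3)$ on the first summand and zero on the second. Since $\Tate^S_2(A,L)\to\Tor_2^S(A,L)$ is bijective, the composite
\begin{equation}\label{onto}
\Tate^S_2(A,X)\longrightarrow\Tate^S_1(A,k)\longrightarrow G_1\otimes_Sk
\end{equation}
is surjective. By Lemma~\ref{compute}(i),
\begin{equation}\label{zero}
\Tate^S_1(A,X)\cong\Tate^S_1(A,L)^{\oplus3}\oplus\Tate^S_{-2}(A,L)^{\oplus3}=0.
\end{equation}

Apply Proposition~\ref{transfer}, with $t$ as in \ref{domain} for $d=1$. Set $J=\coker(T_2\to T_1)\otimes_SR$. This module is maximal Cohen-Macaulay with complete resolution $T_R[-1]$, and $J\otimes_RK=G_1\otimes_SK\neq0$.

By Proposition~\ref{transfer}(iii), the connecting map $\Tor_1^R(J,N)\to J\otimes_RK$ is, up to sign, the extension of scalars of \eqref{onto}. So it is surjective. Therefore $N\neq0$ and $J\otimes_R\widetilde N\cong J\otimes_RN$. By \eqref{zero}, we have $\Tate^R_0(J,N)=0$. Corollary~\ref{mcm} now shows that $J\otimes_RN$ is torsion-free.
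\end{proof}

The pair $(J,\widetilde N)$ has $b=0$, while its tensor product has depth one. It therefore falls in the exceptional case of Corollary~\ref{depth}.

\begin{proof}[Proof of Theorem~\ref{intro4}] Apply Proposition~\ref{onesided} with $k$ algebraically closed. Denote the graded domain by $B_1$ and its localization by $R_1$. Then $B_1\otimes_kB_1$ is a domain. Let $K_2$ be the fraction field of $K\otimes_kK$, and set
\[
B_2=(B_1\otimes_kB_1)\otimes_{K\otimes_kK}K_2.
\]
This is a two-dimensional standard graded complete intersection domain over $K_2$. Its localization $R_2$ at the irrelevant ideal is also a localization of $R_1\otimes_kR_1$.

For $R_1$-modules $E$ and $E'$, let $E\boxtimes E'$ be the corresponding localization of $E\otimes_kE'$. This operation is exact in each variable and compatible with tensor products. By Nakayama's lemma, it takes nonzero modules to nonzero modules. If $E$ and $E'$ are torsion-free and $z\in R_1$ is a nonzero nonunit, then $z\otimes1,\,1\otimes z$ is a regular sequence on $E\boxtimes E'$. In that case $E\boxtimes E'$ is maximal Cohen-Macaulay.

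Extend the field, cut $B_2$ by one generic linear form, and localize at the irrelevant ideal. By Lemma~\ref{generic}, the result is a one-dimensional complete intersection domain $R$. The linear form is a nonzerodivisor on maximal Cohen-Macaulay modules. So if $E$ is a maximal Cohen-Macaulay $R_2$-module, then $\Tor_1^{R_2}(E,R)=0$ and $E\otimes_{R_2}R$ is torsion-free. Set
\[
M_1=(\widetilde N\boxtimes J)\otimes_{R_2}R,\qquad M_2=(J\boxtimes\widetilde N)\otimes_{R_2}R.
\]
Then
\[
M_1\otimes_RM_2\cong\big((\widetilde N\otimes_{R_1}J)\boxtimes(J\otimes_{R_1}\widetilde N)\big)\otimes_{R_2}R
\]
is nonzero and torsion-free.

The sequence $0\to K\boxtimes J\to\widetilde N\boxtimes J\to N\boxtimes J\to0$ stays exact after tensoring with $R$, because its last term is maximal Cohen-Macaulay. Hence $M_1$ contains the nonzero module $(K\boxtimes J)\otimes_{R_2}R$. The irrelevant ideal of the first copy of $B_1$ generates an ideal $\fa$ that annihilates this module, and $\dim B_2/\fa=1$. By Lemma~\ref{generic}, the module has finite length. Thus $M_1$ has nonzero torsion, and by symmetry so does $M_2$.
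\end{proof}

\section{Proofs of the lemmas}\label{secaux}

We first prove the two lemmas of Section~\ref{secmain}, and then the three lemmas of Section~\ref{secex}.

\begin{proof}[Proof of Lemma~\ref{ass}] Let $I$ be a minimal injective resolution of $X$. The injective hull $E(R/\fp)$ occurs in $I^i$ if and only if $\Ext^i_{R_\fp}(k(\fp),X_\fp)\neq0$, and $\Gamma_ZI^i$ is the sum of the summands with $\fp\in Z$. Hence $\Gamma_ZI^i=0$ for $i<e$. If $e<\infty$, then $\Ass_R\Gamma_ZI^e=\{\fp\in Z:\depth X_\fp=e\}$.

By minimality, $\ker\partial^e$ is essential in $I^e$. Therefore $\hh^e_Z(X)=\ker\partial^e\cap\Gamma_ZI^e$ is essential in $\Gamma_ZI^e$, and the two modules have the same associated primes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hom}] We may assume $\hh(E)\neq0$. Let $F$ be a resolution of $E$ by finitely generated free modules, with $F^j=0$ for $j>h$. Let $I$ be a minimal injective resolution of $N$, so that $\Gamma_\fm I^i=0$ for $i<t$.

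The complex $\Hom_R(F,I)$ is an injective resolution of $\RHom_R(E,N)$, and $\Gamma_\fm\Hom_R(F,I)=\Hom_R(F,\Gamma_\fm I)$. The latter complex is zero in degrees below $t-h$. If $t<\infty$, its cohomology in degree $t-h$ is $\Hom_R(\hh^h(E),\hh^t_\fm(N))$. This module is nonzero, since $\hh^h(E)$ maps onto the residue field and $\hh^t_\fm(N)$ has nonzero socle. Lemma~\ref{ass} with $Z=\{\fm\}$ now gives the depth.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{geom}] The $f_i$ are linear in $v$, with coefficient matrix $(u_{l-i+1})_{i,l}$, where $u_j=0$ for $j\notin[1,a]$. Consider a point $u\neq0$ with first nonzero coordinate $u_j$. The columns $j,\dots,j+r-1$ then form a triangular matrix with $u_j$ on the diagonal. So the coefficient matrix has rank $r$ at every such point.

It follows that $\Spec(B)-\V(u)$ is a vector bundle of rank $m-r$ over $\mathbb{A}^a-\{0\}$. It is therefore regular and integral, of dimension $a+m-r$. Since $\dim\V(u)=m\leq a+m-r$, the $f_i$ form a regular sequence. If $a>r$, then $\V(u)$ contains no component of the Cohen-Macaulay scheme $\Spec(B)$, and hence $B$ is a domain.
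\end{proof}

\begin{proof}[Proof of Lemma~\ref{compute}] The ring $S$ is resolved over $k[u,v]_{(u,v)}$ by the Koszul complex on $f_1,\dots,f_r$, and the $f_i$ annihilate $L$. Hence $\hh_j(\Kos(v;S))\cong L^{\binom rj}$. Similarly, $S=S'/(f_r)$ gives the homology of $L'$.

We claim the following. If $0\leq p<r$, and the homology of $X$ is free over $L$ and lies in degrees $0,\dots,p$, then
\begin{equation}\label{range}
\Tate^S_i(A,X)\cong\Tor^S_i(A,X)\qquad\text{for all } i\geq p-r.
\end{equation}
Since $S$ and $A$ are Gorenstein, $D\simeq\RHom_S(A,S)\simeq A[r-a]$. The sequence $u_1,\dots,u_a$ is $L$-regular and annihilates $A$, so $\Ext^j_S(A,L)=0$ for $j<a$. Thus $\RHom_S(D,L)$ has no cohomology in degrees below $r$. By the truncation triangles of $X$, the complex $\RHom_S(D,X)$ has no cohomology in degrees below $r-p$. Now \eqref{triangle} shows that $\Tate^S_i(A,X)\to\Tor^S_i(A,X)$ is bijective for $i>p-r$ and injective for $i=p-r$. In the last case the target is zero, because $p-r<0$. This proves \eqref{range}.

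By \eqref{G},
\[
G\otimes_SL\cong\Kos(u;L)\otimes_kk\langle y_1,\dots,y_r\rangle\simeq k\langle y_1,\dots,y_r\rangle.
\]
Together with \eqref{range} for $p=0$, this gives (i). The same computation over $S'$ gives
\[
A\lot_SL'\simeq A\lot_{S'}L\simeq k\langle y_1,\dots,y_{r-1}\rangle.
\]
So (ii) follows from \eqref{range} with $p=1$.

For (iii), apply $A\lot_S-$ to the exact triangle
\[
\tau_{>p}\Kos(v;S)\to\Kos(v;S)\to C_p\to(\tau_{>p}\Kos(v;S))[1].
\]
The first term then has homology only in degrees $>p$, and the second becomes $\Kos(v;A)\simeq k$. Hence $\Tor_0^S(A,C_p)\cong k$, and $\Tor_i^S(A,C_p)=0$ for all $i\leq p+1$ with $i\neq0$. Now apply \eqref{range}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{generic}] Let $C'$ be any standard graded $k$-algebra. Under a purely transcendental field extension, the minimal primes of $C'$ extend to the minimal primes of the new ring. A generic form lies in such an extended prime only if that prime is the irrelevant ideal. Adjoining the forms one at a time gives
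\[
\dim C'_K/(t)=\max\{\dim C'-s,0\}.
\]
For $C'=C$, this shows that $t$ is a regular sequence and that $C_K/(t)$ is Cohen-Macaulay of positive dimension. For $C'=C/\fa$, it shows that $C_K/(\fa,t)$ is Artinian.

Let $\lambda$ denote the coefficients of the $t_j$, and let $V$ be the complement of the vertex in $\Spec(C)$. Let $\mathcal V$ be the preimage of $V$ in $\Spec\big(C[\lambda]/(t)\big)$. Where a generator $x$ of degree one is invertible, the equation $t_j=0$ can be solved for its coefficient of $x^n$. Hence $\mathcal V$ is a vector bundle over $V$. In particular, it is integral, and it is regular above the regular locus of $V$.

The complement of the vertex in $\Spec\big(C_K/(t)\big)$ is nonempty, and it is the generic fiber of $\mathcal V\to\Spec k[\lambda]$. So it is integral. Since $C_K/(t)$ has positive depth, it is a domain. Finally, this generic fiber does not meet $\V(\fa)$. It is therefore regular if $C$ is regular outside $\V(\fa)$.
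\end{proof}

\end{document}
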